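# Secure Degrees of Freedom of Compound MIMO Wiretap Channels: Packing Ratios and Unstructured Beamforming Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the secure degrees of freedom (DoF) of the compound wiretap channel, in which a transmitter with $M$ antennas sends one message to $J_1$ receivers and keeps it secret from $J_2$ eavesdroppers. For single-antenna receivers and $\min(J_1,J_2)\ge M$, Khisti showed that the secure DoF lie between $1-1/M$ and $1-1/(M^2-M+1)$. We close this gap by attaining the upper bound for almost every constant channel. More generally, with $N<M$ antennas per receiver and $E<M$ per eavesdropper, we achieve
$$\frac{NM(M-E)}{M(M-E)+NE}$$
secure DoF for all $J_1,J_2$, and we prove this optimal once $J_1$ and $J_2$ reach explicit thresholds that are at most $M$. The scheme attains two packing ratios at once: $M\!:\!N$ for the artificial noise at every receiver, and $M\!:\!E$ for the whole signal at every eavesdropper. Its beamformers come from polynomials with random coefficients, and a polynomial identity certifies them. We also determine the secure DoF region of the compound private broadcast channel with single-antenna receivers, for all group sizes.

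## I. Introduction

A transmitter that has more antennas than its eavesdropper can hide a message by zero-forcing. This fails when the message is multicast to many receivers and must be hidden from many eavesdroppers. The transmitter can then send artificial noise, but the noise has to occupy few dimensions at every receiver and cover the message at every eavesdropper. The compound wiretap channel [2] is the basic model of this conflict.

This paper is motivated by the work of Sridharan and Yu [1] on MIMO cellular networks, which does not consider secrecy. They measure alignment by a *packing ratio*, the number of streams divided by the number of dimensions that the streams occupy at a receiver. They also propose an *unstructured* design. Coefficients are chosen at random, the remaining alignment conditions are solved as linear equations, and the required independence is checked by a polynomial identity test. Our design has a similar form, with beamformers that are polynomials in an auxiliary variable. In our setting the test can be proved to succeed for all antenna numbers.

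### A. Literature Review

*1) Compound wiretap channels:* Liang, Kramer, Poor and Shamai [2] gave general inner and outer bounds for the model. Khisti [3] studied generic channels with single-antenna receivers. He showed that the secure DoF equal $1$ if $\min(J_1,J_2)<M$, and that otherwise they satisfy
$$1-\frac1M\ \le\ d\ \le\ 1-\frac1{M^2-M+1}. \tag{1}$$
The lower bound can be attained without knowing the eavesdroppers' channels [4]. To our knowledge, neither side of (1) has since been improved. The compound private broadcast channel, in which two groups have messages that are secret from each other, is studied in [3], [5]. The bounds in [3] leave a gap for this channel too.

*2) Alignment for secrecy:* Artificial noise goes back to Goel and Negi [6]. Asymptotic alignment [7] and its version for constant channels [8] were applied to compound networks in [9], [10]. The scheme closest to ours is that of Xie and Ulukus [11] for the single-antenna multiple access wiretap channel with one receiver and one eavesdropper. There, each user's message is placed under the noise of the other users. When $N=E=1$, our design combines their pattern with asymptotic alignment over all receivers and eavesdroppers. The two-user multi-antenna version of their channel, with equally many antennas at the users and the receiver, is treated in [12].

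### B. Main Contributions

We show that the upper bound in (1) is the exact secure DoF, and we extend the result to multi-antenna receivers and eavesdroppers. The outer bound follows the argument of [3], with subadditivity of entropy replaced by a Brascamp–Lieb inequality. The main new element is the achievable scheme.

The scheme requires no cooperation among the transmit antennas, so it also gives the sum secure DoF of a family of multiple access wiretap channels. Two simpler designs, together with new outer bounds, give the full region of the private broadcast channel.

For single-antenna receivers the results cover all $J_1,J_2$. For multi-antenna receivers with $J_1$ or $J_2$ below its threshold, we prove only the inner bound.

### C. Paper Organization

Section II defines the models. Section III states the inner bound and proves the outer bound for the wiretap channel. Section IV develops structured designs and solves the private broadcast channel. Section V proves the inner bound by an unstructured design.

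### D. Notation

Bold letters denote vectors and matrices. Differential entropy is $h(\cdot)$, and $\rho=\frac12\log P$. "Almost every" refers to Lebesgue measure on the channel coefficients.

## II. System Model

The transmitter sends $\mathbf x\in\mathbb R^M$ with average power at most $P$. Receiver $i\le J_1$ and eavesdropper $e\le J_2$ observe
$$\mathbf y_i=\mathbf H_i\mathbf x+\mathbf n_i,\qquad \mathbf z_e=\mathbf G_e\mathbf x+\mathbf n'_e .$$
Here $\mathbf H_i\in\mathbb R^{N\times M}$ and $\mathbf G_e\in\mathbb R^{E\times M}$ are constant and known to all nodes. The noises are standard Gaussian and independent over time. We assume $1\le N,E<M$, since otherwise some node observes the whole input up to noise.

Messages are uniform and independent, and encoders may use private randomness. A rate $R$ is achievable if there are codes of length $n\to\infty$ for a message $W$ of rate $R$ such that every receiver decodes with vanishing error probability and $I(W;\mathbf z_e^n)=o(n)$ for every $e$. The secure DoF are $d=\limsup_{P\to\infty}C_s(P)/\rho$, where $C_s(P)$ is the supremum of the achievable rates.

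In the *private broadcast channel* we take $N=E=1$ and write the channels as rows $\mathbf h_i$ and $\mathbf g_e$. The first group decodes $W_1$ and the second decodes $W_2$. We require $I(W_1;z_e^n)=o(n)$ and $I(W_2;y_i^n)=o(n)$ for all $e$ and $i$. The secure DoF region is the closure of the set of limits of $(R_1,R_2)/\rho$ over achievable rate pairs as $P\to\infty$.

## III. The Wiretap Channel: Achievable Secure DoF and Conditions for Optimality

### A. Achievable Secure DoF

Define
$$d^*=\frac{NM(M-E)}{M(M-E)+NE}.$$

**Theorem 1.** *For all $J_1,J_2$ and almost every channel, $d\ge d^*$.*

The proof is given in Section V.

### B. Outer Bounds

For $1\le N<M$, let
$$J^*(N)=\min\left\{\frac{M}{\gcd(M,N)},\ \left\lceil\frac{M^2}{N(M-N)}\right\rceil\right\}.$$
The next lemma says that no signal has a packing ratio better than $M\!:\!N$ at $J^*(N)$ generic receivers simultaneously. It is proved in Appendix A.

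**Lemma 1.** *Let $J=J^*(N)$. For almost all $\mathbf A_1,\dots,\mathbf A_J\in\mathbb R^{N\times M}$ there is a constant $c$ such that every random vector $\mathbf x$ with finite entropy and finite second moment satisfies*
$$h(\mathbf x)\le\frac{M}{NJ}\sum_{i=1}^J h(\mathbf A_i\mathbf x)+c .$$

Fix a sequence of codes and let $P\ge1$. Let $\tilde{\mathbf x}^n=\mathbf x^n+\mathbf w^n$, where $\mathbf w^n$ is new standard Gaussian noise. For a matrix $\mathbf A$ of full row rank and a possibly empty tuple $\Omega$ of messages, write
$$[\mathbf A\,|\,\Omega]=\tfrac1n\,h(\mathbf A\tilde{\mathbf x}^n\,|\,\Omega).$$
We write $a\lesssim b$ if $a\le b+c+o(1)$ as $n\to\infty$, where $c$ depends only on the channel matrices.

**Lemma 2.** *The following hold for almost every channel.*

*(a) If a node observes $\mathbf y=\mathbf A\mathbf x+\mathbf n$, then $\frac1n h(\mathbf y^n|\Omega)$ and $[\mathbf A|\Omega]$ differ by at most a constant.*

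*(b) $[\mathbf A|\Omega]\lesssim[\mathbf I|\Omega]$.*

*(c) If $J_1\ge J^*(N)$, then $[\mathbf I|\Omega]\lesssim\frac MN\operatorname{avg}_i[\mathbf H_i|\Omega]$, where the average is over $i\le J^*(N)$. The same holds for the $\mathbf G_e$, with $J_2$ and $E$ in place of $J_1$ and $N$.*

*Proof.* For (a), put $\tilde{\mathbf y}=\mathbf A\tilde{\mathbf x}$. Then
$$h(\mathbf y^n|\Omega)-h(\tilde{\mathbf y}^n|\Omega)=h(\mathbf y^n|\tilde{\mathbf y}^n,\Omega)-h(\tilde{\mathbf y}^n|\mathbf y^n,\Omega)\le h(\mathbf n^n-\mathbf A\mathbf w^n)-h(\mathbf A\mathbf w^n).$$
The right side is $n$ times a constant. The reverse bound is symmetric.

For (b), complete $\mathbf A$ to an invertible matrix with further rows $\mathbf A'$. Apply the chain rule and use $h(\mathbf A'\tilde{\mathbf x}^n|\mathbf A\tilde{\mathbf x}^n,\Omega)\ge h(\mathbf A'\mathbf w^n|\mathbf A\mathbf w^n)$.

For (c), apply Lemma 1 to $\tilde{\mathbf x}(\tau)$ conditioned on $(\tilde{\mathbf x}^{\tau-1},\Omega)$. In the $i$th term on the right, weaken the conditioning to $(\mathbf H_i\tilde{\mathbf x}^{\tau-1},\Omega)$. Then sum over $\tau$. ∎

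**Theorem 2.** *If $J_1\ge J^*(N)$ and $J_2\ge J^*(E)$, then $d\le d^*$ for almost every channel.*

*Proof.* Let $u=[\mathbf I|W]$. Fano's inequality, Lemma 2(a) and the power constraint give
$$R\lesssim[\mathbf H_i]-[\mathbf H_i|W]\lesssim N\rho-[\mathbf H_i|W].$$
Averaging over $i$ and using Lemma 2(c),
$$R\lesssim N\rho-\tfrac NM\,u. \tag{2}$$

Secrecy and Lemma 2(a),(b) give $[\mathbf G_e]\lesssim[\mathbf G_e|W]\lesssim u$. Hence $[\mathbf I]\lesssim\frac ME u$ by Lemma 2(c). By data processing,
$$R\lesssim[\mathbf I]-[\mathbf I|W]\lesssim\tfrac{M-E}{E}\,u. \tag{3}$$
Eliminating $u$ between (2) and (3) gives $R\lesssim d^*\rho$. ∎

### C. Optimality

Theorems 1 and 2 give the main result.

**Theorem 3.** *If $J_1\ge J^*(N)$ and $J_2\ge J^*(E)$, and in particular if $\min(J_1,J_2)\ge M$, then almost every compound wiretap channel has exactly $d^*$ secure DoF.*

Since $J^*(1)=M$, this closes the gap in (1).

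**Corollary 1.** *For single-antenna receivers and eavesdroppers, and almost every channel,*
$$d=\begin{cases}1,&\min(J_1,J_2)<M,\\[2pt] 1-\dfrac1{M^2-M+1},&\min(J_1,J_2)\ge M.\end{cases}$$

The first case is due to [3] and also follows from Theorem 4 below. For $M=2$, the second case raises the achievable value from $1/2$ to $2/3$.

Now divide the $M$ antennas among $K$ separate users with $A=M/K$ antennas each. Every user has its own message and randomness. Every receiver decodes all messages, and the messages are jointly secret from each eavesdropper.

**Corollary 2.** *If $A$ divides $N$ and $E$, then for all $J_1,J_2\ge1$ almost every such multiple access wiretap channel has sum secure DoF $d^*$.*

*Proof.* In the scheme of Section V each antenna uses only its own message and noise streams. Lemma 3 below therefore gives achievability.

For the converse, let $W$ be the tuple of all messages. The users' inputs are independent, both unconditionally and given $W$. Let $\Omega$ be empty or equal to $W$, and choose $N/A$ users. Their columns in $\mathbf H_1$ form an invertible matrix, so conditioning on the other users' $\tilde{\mathbf x}_k^n$ gives
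$$\sum_{k\text{ chosen}}\tfrac1n h(\tilde{\mathbf x}_k^n|\Omega)\lesssim[\mathbf H_1|\Omega].$$
Averaging over the choices yields $[\mathbf I|\Omega]\lesssim\frac MN[\mathbf H_1|\Omega]$, and similarly for $\mathbf G_1$. These inequalities replace Lemma 2(c) in the proof of Theorem 2. ∎

For $A=N=E=J_1=J_2=1$, this recovers the value $K(K-1)/(K(K-1)+1)$ of [11].

## IV. Beamforming: Structured Design

### A. From Alignment Conditions to Secure DoF

We first reduce achievability to linear algebra. Call a real vector $\boldsymbol\xi$ *good* if, for every finite set of monomials $\mu_1,\dots,\mu_\nu$, there is $\kappa>0$ such that
$$\Big|\sum_{l=1}^{\nu}a_l\,\mu_l(\boldsymbol\xi)\Big|\ge\kappa\,\big(\max_l|a_l|\big)^{-\nu+1/2}\qquad\text{for all }\mathbf a\in\mathbb Z^\nu\setminus\{\mathbf 0\}. \tag{4}$$
Almost every vector is good. This is the theorem of Kleinbock and Margulis [13] that almost no point of a nondegenerate manifold is very well approximable, applied to $(\mu_2/\mu_1,\dots,\mu_\nu/\mu_1)$.

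A *design* consists of a vector $\boldsymbol\theta\in\mathbb R^p$, finitely many *streams*, and a beamformer in $\mathbb R^M$ for each stream. Each stream belongs to one message or to the artificial noise. The value of a stream is an integer polynomial in $p$ indeterminates. It is transmitted by evaluating it at $\boldsymbol\theta$ and multiplying by its beamformer. A *form* is a linear combination of streams whose coefficients are integer polynomials in the same indeterminates.

**Definition 1.** *A design with $r$ noise streams has depth $T$ if the following hold for every message $W_k$.*

*(D) Each receiver of $W_k$ can apply an invertible matrix after which every entry of its noiseless output equals $\sum_{l=1}^T\omega_lF_l(\boldsymbol\theta)$. Here the $F_l$ are forms that depend on the entry, and the $\omega_l$ are distinct monomials in a real vector $\boldsymbol\eta$ such that $(\boldsymbol\theta,\boldsymbol\eta)$ is good. The forms of all entries, taken as polynomials, determine the streams of $W_k$.*

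*(S) At each node that must not learn $W_k$, remove the contributions of the other messages from the noiseless output. The remainder either does not depend on $W_k$, or is a function of $r$ forms whose $r\times r$ matrix of noise coefficients has a nonzero determinant as a polynomial.*

**Lemma 3.** *A design of depth $T$ that gives $n_k$ streams to $W_k$ achieves $n_k/T$ secure DoF for all $k$ simultaneously. Secrecy holds in the form $I(W_k;\mathbf z^n\,|\,W_{k'},\,k'\ne k)=o(n)$.*

Because the messages are independent, this form implies each secrecy requirement used in this paper. The proof is real interference alignment [8] and is given in Appendix B.

### B. Main Result for the Private Broadcast Channel

By symmetry we may assume $J_1\le J_2$.

**Theorem 4.** *For almost every private broadcast channel, the secure DoF region is the set of $(d_1,d_2)\ge0$ satisfying the following conditions.*

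*(i) If $J_2<M$: $\ d_1\le1$ and $d_2\le1$.*

*(ii) If $J_1<M\le J_2$: $\ d_1\le1$ and $\dfrac{d_1}{M-1}+d_2\le1$.*

*(iii) If $M\le J_1$: $\ \Big(M+\dfrac1{M-1}\Big)d_1+d_2\le M$ and $d_1+\Big(M+\dfrac1{M-1}\Big)d_2\le M$.*

*The sum secure DoF in the three cases are $2$, $\ 2-\frac1{M-1}$ and $2-\frac2M$.*

*Proof of the outer bounds.* The bounds $d_k\le1$ are immediate. Suppose $J_2\ge M$, and put
$$u=[\mathbf I|W_1,W_2],\qquad b=\operatorname{avg}_{e\le M}[\mathbf g_e|W_2].$$
The second group decodes $W_2$, so $R_2\lesssim\rho-b$. For the same reason,
$$I(W_1;z_e^n|W_2)\le I(W_1;z_e^n)+H(W_2|z_e^n)=o(n).$$
Lemma 2(a),(b) now give $b\lesssim u$, and Lemma 2(c) gives $[\mathbf I|W_2]\lesssim Mb$. Thus
$$R_1\lesssim[\mathbf I|W_2]-u\lesssim(M-1)b. \tag{5}$$
Together with $R_2\lesssim\rho-b$, this proves the bound in (ii).

If also $J_1\ge M$, put $a=\operatorname{avg}_{i\le M}[\mathbf h_i|W_1]$. Then $R_1\lesssim\rho-a$ and
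$$R_2\lesssim[\mathbf I|W_1]-u\lesssim Ma-b.$$
By (5), $R_2+R_1/(M-1)\lesssim Ma\lesssim M(\rho-R_1)$. This is the first bound in (iii), and the second is symmetric. ∎

### C. Designs for the Corner Points

By time sharing, it remains to achieve the maximal corner points. Let $\mathbf e_j$ denote the $j$th unit vector. Below, $u$ is the only noise stream and the $m_{kj}$ are the streams of $W_k$.

*Case (i).* Beamform each message in the common null space of the other group.

*Case (ii).* For generic $\mathbf h_i$ we can choose $\mathbf v$, as a measurable function of them, with $v_1=1$ and $\mathbf h_i\mathbf v=0$ for all $i$. Sending $W_2$ along $\mathbf v$ achieves $(0,1)$. For the other corner, send
$$\mathbf x=\mathbf v\Big(u+\sum_{l=1}^{M-2}\eta_l\,m_{2l}\Big)+\sum_{j=2}^M\mathbf e_j\,m_{1j}.$$
Let $\boldsymbol\theta$ list the numbers $\mathbf g_e\mathbf v$ and $g_{ej}$, $j\ge2$, over all $e$. The noiseless outputs are
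$$\sum_{j\ge2}h_{ij}\,m_{1j}\qquad\text{and}\qquad\Big((\mathbf g_e\mathbf v)u+\sum_{j\ge2}g_{ej}m_{1j}\Big)+\sum_{l=1}^{M-2}\eta_l\,(\mathbf g_e\mathbf v)\,m_{2l}.$$

For fixed $\mathbf h_i$, the map from the $\mathbf g_e$ to $\boldsymbol\theta$ is a shear. Hence, for almost every channel and almost every $\boldsymbol\eta$, the vectors $(\boldsymbol\theta,h_{i2},\dots,h_{iM})$ and $(\boldsymbol\theta,\boldsymbol\eta)$ are good. Condition (D) holds with $T=M-1$. Condition (S) holds for $W_1$ through the form in parentheses, and for $W_2$ by zero-forcing. Lemma 3 gives $\big(1,\frac{M-2}{M-1}\big)$.

*Case (iii).* The two corners on the axes are given by Theorem 1. For the third corner, send
$$x_1=u,\qquad x_j=m_{2j}+\eta_j\,m_{1j}\quad(2\le j\le M).$$
Let $\boldsymbol\theta$ list all $h_{ij}$, all $g_{e1}$, and all $g'_{ej}=g_{ej}\eta_j$ with $j\ge2$. The noiseless outputs are
$$\Big(h_{i1}u+\sum_{j\ge2}h_{ij}m_{2j}\Big)+\sum_{j\ge2}\eta_j\,h_{ij}m_{1j}$$
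and
$$\Big(g_{e1}u+\sum_{j\ge2}g'_{ej}m_{1j}\Big)+\sum_{j\ge2}\eta_j^{-1}g'_{ej}m_{2j}.$$

Where all $\eta_j\neq0$, the map from the channel and $\boldsymbol\eta$ to $(\boldsymbol\theta,\boldsymbol\eta)$ is a diffeomorphism. By Fubini's theorem, for almost every channel we can choose $\boldsymbol\eta$ so that $(\boldsymbol\theta,\boldsymbol\eta)$ and $(\boldsymbol\theta,\eta_2^{-1},\dots,\eta_M^{-1})$ are both good. The design has depth $M$, and the forms in parentheses give (S). Lemma 3 gives $\big(1-\frac1M,1-\frac1M\big)$. This completes the proof of Theorem 4. ∎

## V. Beamforming: Unstructured Design

Equality in (2) and (3) calls for three properties:

- The noise has packing ratio $M\!:\!N$ at the receivers.
- The whole signal has packing ratio $M\!:\!E$ at the eavesdroppers.
- The noise alone fills the signal space of each eavesdropper.

We obtain these properties from random coefficients, without prescribing which streams overlap.

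### A. The Unstructured Approach

Set
$$D=N(M-E),\qquad \delta=(M-N)(M-E),\qquad T=NM+\delta=M(M-E)+NE.$$
Choose integer polynomials $f_1(t),\dots,f_M(t)$ of degree $D$, and let $\mathbf F=\operatorname{diag}(f_1,\dots,f_M)$. Antenna $j$ sends
$$s_j(t)=f_j(t)\,u_j(t)+m_j(t),\qquad \deg u_j<NE,\quad \deg m_j<D, \tag{6}$$
evaluated at a real number $t$ to be chosen later. The coefficients of $u_j$ are noise streams, and those of $m_j$ are message streams. There are $MNE$ noise streams and $MD$ message streams, and $\deg s_j<NM$.

Define $\mathbf C_i=\mathbf H_i\mathbf F(t)$. Let $\boldsymbol\theta$ list the entries of all the $\mathbf C_i$ and all the $\mathbf G_e$. In the algebra below these entries are indeterminates, and $\mathbb F$ is the field of rational functions in them over $\mathbb Q$. Write $\mathcal P_a$ for the polynomials in $t$ over $\mathbb F$ of degree less than $a$.

Let the columns of $\mathbf V_i\in\mathbb F^{M\times(M-N)}$ be a basis of $\ker\mathbf C_i$. Every maximal minor of $\mathbf V_i$ is nonzero, since otherwise $\mathbf C_i$ would have a nonzero null vector supported on $N$ coordinates. We require the following maps to be bijective for all $e$ and $i$:
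$$\mathcal P_{NE}^M\to\mathcal P_{NM}^E,\qquad \mathbf u\mapsto\mathbf G_e\mathbf F\mathbf u, \tag{7}$$
$$\mathcal P_\delta^M\to\mathcal P_{\delta+D}^{M-N},\qquad \boldsymbol\pi\mapsto\boldsymbol\pi\mathbf F\mathbf V_i. \tag{8}$$
In (8), $\boldsymbol\pi$ is a row vector. Each map has a domain and a target of equal dimension.

### B. The Polynomial Identity Test

**Lemma 4.** *Let $1\le q<M$ and $k\ge1$, and let $\mathbf A\in\mathbb F^{q\times M}$ have all its $q\times q$ minors nonzero. For $f_j$ of degree at most $(M-q)k$, the determinant of*
$$\mathcal P_{qk}^M\to\mathcal P_{Mk}^q,\qquad\mathbf u\mapsto\mathbf A\mathbf F\mathbf u,$$
*is a nonzero polynomial in the coefficients of $f_1,\dots,f_M$.*

*Proof.* It suffices to give one choice of the $f_j$ for which the map is injective. Split $Mk$ distinct integers into blocks $\mathcal Z_1,\dots,\mathcal Z_M$ of size $k$, with indices taken modulo $M$. Let $\mathcal W_j=\mathcal Z_j\cup\dots\cup\mathcal Z_{j+q-1}$. Let $f_j$ be the monic polynomial whose roots are the $(M-q)k$ chosen integers outside $\mathcal W_j$.

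Suppose $\mathbf A\mathbf F\mathbf u=\mathbf 0$. At each chosen integer $z$, exactly $q$ of the values $f_j(z)$ are nonzero, namely those with $z\in\mathcal W_j$. The corresponding columns of $\mathbf A$ are independent, so $u_j(z)=0$ for these $j$. Thus $u_j$ has $qk$ roots and degree less than $qk$. Hence $\mathbf u=\mathbf 0$. ∎

Apply Lemma 4 to (7) with $(q,k)=(E,N)$, and to the transpose of (8) with $(q,k)=(M-N,M-E)$. In both cases $(M-q)k=D$.

The product of all these determinants and of the leading coefficients of the $f_j$ is therefore a nonzero polynomial in the coefficients of the $f_j$. Integer coefficients drawn at random from a large range make it nonzero with high probability. Fix such a choice.

### C. Receive Filters

The receive filters are now the solutions of a linear system. The construction is an instance of the minimal polynomial bases of Forney [14].

**Lemma 5.** *For each $i$ there is an $N\times M$ matrix $\boldsymbol\Pi_i$ whose entries are integer polynomials in $(\boldsymbol\theta,t)$ of degree at most $\delta$ in $t$, with the following properties.*

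*(a) $\boldsymbol\Pi_i\mathbf F=\boldsymbol\Lambda_i\mathbf C_i$ for an invertible matrix $\boldsymbol\Lambda_i$ over $\mathbb F(t)$.*

*(b) If $\mathbf s\in\mathbb F[t]^M$ and $\boldsymbol\Pi_i\mathbf s=\mathbf 0$, then $f_j$ divides $s_j$ for every $j$.*

*Proof.* Consider the equation $\boldsymbol\pi\mathbf F\mathbf V_i=\mathbf 0$ for $\boldsymbol\pi\in\mathcal P_{\delta+1}^M$. The number of unknowns minus the number of equations is
$$M(\delta+1)-(M-N)(\delta+1+D)=N.$$
Take $N$ solutions that are independent over $\mathbb F$, clear denominators, and use them as the rows of $\boldsymbol\Pi_i$.

Since (8) is injective, no nonzero solution has degree less than $\delta$. The coefficient of $t^\delta$ in $\boldsymbol\Pi_i$ therefore has rank $N$, so $\boldsymbol\Pi_i$ has rank $N$ over $\mathbb F(t)$. The matrices $\boldsymbol\Pi_i\mathbf F$ and $\mathbf C_i$ both have rank $N$ and annihilate $\mathbf V_i$. They thus have the same row space, which proves (a).

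The kernel of $\boldsymbol\Pi_i$ over $\mathbb F(t)$ is the column space of $\mathbf F\mathbf V_i$. So $\boldsymbol\Pi_i\mathbf s=\mathbf 0$ implies $\mathbf s=\mathbf F\mathbf V_i\mathbf r$ for some $\mathbf r\in\mathbb F(t)^{M-N}$. Since (8) is surjective, there is a polynomial matrix $\mathbf L$ with $\mathbf L\mathbf F\mathbf V_i=\mathbf I$. Then $\mathbf r=\mathbf L\mathbf s$ is a polynomial vector, which proves (b). ∎

### D. Proof of Theorem 1

For almost every real $(\boldsymbol\theta,t)$, this vector is good and every $\boldsymbol\Lambda_i$ is defined and invertible at it. Where no $f_j(t)$ vanishes, the map from the channel and $t$ to $(\boldsymbol\theta,t)$ is a diffeomorphism. By Fubini's theorem, for almost every channel we can choose $t$ so that these properties hold and no $f_j(t)$ vanishes.

*Condition (D).* By Lemma 5(a), $\boldsymbol\Lambda_i\mathbf H_i=\boldsymbol\Pi_i$ at this point. Receiver $i$ applies $\boldsymbol\Lambda_i$ and obtains the noiseless output $\boldsymbol\Pi_i\mathbf s$. Each entry is a polynomial in $t$ of degree less than $\delta+NM=T$ whose coefficients are forms. We take $\omega_l=t^{l-1}$.

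Suppose two assignments of the streams give the same forms. By Lemma 5(b), the two values of $s_j$ agree modulo $f_j$. By (6), $m_j$ is the remainder of $s_j$ on division by $f_j$. So the forms determine all message streams.

*Condition (S).* The noiseless output of eavesdropper $e$ is a function of the coefficients in $t$ of $\mathbf G_e\mathbf s$. These are $MNE$ forms, one for each noise stream. Their matrix of noise coefficients is the matrix of (7), which is nonsingular.

The design has depth $T$. Lemma 3 gives $MD/T=d^*$ secure DoF. ∎

As an example, take $(M,N,E)=(3,1,2)$ and $f_j=t-a_j$ with distinct $a_j$. Each antenna sends one message stream and two noise streams. An eavesdropper sees six forms, all covered by the six noise streams. With $\mathbf C_i=(c_1,c_2,c_3)$, receiver $i$ recovers the five coefficients of
$$f_1f_2f_3\sum_jc_ju_j+\sum_jc_jm_j\prod_{l\ne j}f_l .$$
Evaluating this polynomial at $a_j$ reveals $m_j$. The channel thus achieves $3/5$ secure DoF, which is optimal when $J_1,J_2\ge3$.

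## VI. Conclusion

We have determined the secure DoF of the generic compound wiretap channel and the secure DoF region of the generic compound private broadcast channel, for single-antenna receivers and all group sizes. For multi-antenna receivers, one formula gives the secure DoF of the wiretap channel once both groups reach explicit thresholds. In that regime the outer bound prescribes two packing ratios, and random polynomial beamformers attain both.

Below the thresholds, proper subspaces of the transmit space can have better packing ratios. The exact secure DoF for multi-antenna receivers in that range remain open.

## Appendix A: Proof of Lemma 1

We use the finiteness criterion for Brascamp–Lieb inequalities [15] in its entropic form [16]; see also [17]. It states the following. Let $\mathbf A_i:\mathbb R^M\to\mathbb R^{N_i}$ be surjective, and let $\lambda_i>0$ satisfy $\sum_i\lambda_iN_i=M$. If $\dim U\le\sum_i\lambda_i\dim\mathbf A_iU$ for every subspace $U$, then $h(\mathbf x)-\sum_i\lambda_ih(\mathbf A_i\mathbf x)$ is bounded above over all $\mathbf x$ with finite entropy and finite second moment.

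It therefore suffices to show that almost every tuple satisfies
$$\sum_{i=1}^J\dim\mathbf A_iU\ge\frac{JN}{M}\dim U\qquad\text{for all }U. \tag{9}$$

Work over $\mathbb C$. Fix $0<a\le M$ and integers $0\le r_i\le\min(a,N)$ with mean $\bar r<aN/M$. Let $\mathcal B$ be the set of tuples for which some $U$ of dimension $a$ has $\dim\mathbf A_iU\le r_i$ for all $i$. The Grassmannian is projective, so $\mathcal B$ is Zariski closed. There are finitely many such sets, and the real points of a proper closed set have measure zero. So we need only show that $\mathcal B$ is proper. This is clear for $a=M$, so assume $a<M$.

First let $J=M/\gcd(M,N)$. Lay $J$ intervals of length $N$ end to end around $\mathbb Z_M$, and let $\mathbf A_i$ project onto the coordinates in the $i$th interval. Each coordinate is covered $JN/M$ times. Any $U$ of dimension $a$ projects bijectively onto some set of $a$ coordinates, and $\dim\mathbf A_iU$ is at least the number of these that lie in the $i$th interval. So this tuple satisfies (9) and lies outside $\mathcal B$.

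Otherwise $JN(M-N)\ge M^2$, and we count variables and equations as in the properness test of [18]. The subspace $U$ has $a(M-a)$ parameters. For fixed $U$, the $i$th rank condition has codimension $(a-r_i)(N-r_i)$. By convexity,
$$\sum_i(a-r_i)(N-r_i)\ge J(a-\bar r)(N-\bar r)>\frac{JN(M-N)}{M^2}\,a(M-a)\ge a(M-a).$$
Hence $\mathcal B$ has positive codimension. ∎

## Appendix B: Proof of Lemma 3

Let $\mathcal A(L,Q)$ be the set of integer polynomials in $p$ indeterminates with all exponents less than $L$ and all coefficients in $[-Q,Q]$. It has $(2Q+1)^{L^p}$ elements. Draw all streams independently and uniformly from $\mathcal A(L,Q)$, and let $U_k$ collect the streams of $W_k$. There is an integer $c\ge1$, depending only on the design, such that every form in Definition 1 takes values in $\mathcal A(L+c,cQ)$.

Fix $L$ and set
$$\nu=T(L+c)^p,\qquad Q=\lfloor P^{1/(2\nu+2)}\rfloor.$$
Scale the input by $c_1\sqrt P/Q$, where $c_1>0$ does not depend on $P$ and ensures $\|\mathbf x\|^2\le P$.

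*Decoding.* Each entry in (D) is an integer combination of $\nu$ distinct monomials in $(\boldsymbol\theta,\boldsymbol\eta)$. By (4), different values of its forms give outputs at distance at least
$$c_2\sqrt P\,Q^{-\nu-1/2}\ge c_2P^{1/(4\nu+4)},$$
where $c_2>0$ does not depend on $P$. The processed Gaussian noise has fixed variance. So the forms, and hence $U_k$, are recovered with error probability tending to zero as $P\to\infty$. Fano's inequality gives
$$I(U_k;\mathbf y)\ge(1-o(1))\,n_kL^p\log(2Q+1).$$

*Leakage.* Let $U_{-k}$ denote the streams of the other messages. If the first alternative in (S) holds, the leakage is zero. Otherwise let $\Phi$ be the tuple of $r$ forms. Given all message streams, $\Phi$ determines the noise streams. Therefore
$$I(U_k;\mathbf z|U_{-k})\le H(\Phi)-H(\Phi|U_k,U_{-k})\le r(L+c)^p\log(2cQ+1)-rL^p\log(2Q+1).$$

*Outer code.* All rates satisfying
$$R_k<\min_{\mathbf y}I(U_k;\mathbf y)-\max_{\mathbf z}I(U_k;\mathbf z|U_{-k}) \tag{10}$$
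are simultaneously achievable. The minimum is over the receivers of $W_k$, and the maximum is over the nodes that must not learn it.

For one message, this is the random binning bound of [2]. Its proof shows that the error probability and the normalized leakage vanish on average over an i.i.d. codebook. For several messages, draw the codebooks independently, as in [19]. After averaging over the other codebooks, $U_{-k}^n$ is i.i.d. The $k$th code then sees a memoryless compound wiretap channel with receiver outputs $\mathbf y$ and eavesdropper outputs $(\mathbf z,U_{-k})$.

Given $U_{-k}^n$, the other messages and codebooks are independent of $(W_k,\mathbf z^n)$ and of the $k$th codebook. So the single-message bound controls $I(W_k;\mathbf z^n|W_{k'},\,k'\neq k)$. Some choice of codebooks makes the finite sum of all error probabilities and normalized leakages tend to zero, which proves (10).

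Dividing (10) by $\rho$ and letting $P\to\infty$, message $W_k$ achieves
$$\frac{n_kL^p-r\big((L+c)^p-L^p\big)}{T(L+c)^p+1}$$
secure DoF. This tends to $n_k/T$ as $L\to\infty$. ∎
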